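\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{algo}{Heap patience sorting}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rec}{\mathrm{Rec}}

\begin{document}

\title{The shape of Hammersley's trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heap patience sorting stores a random sequence of length $n$ in the smallest possible number of increasing trees with a prescribed offspring distribution. We study the geometry of these trees. For every offspring distribution without leaves, except the one of Ulam's problem, their height divided by $\log n$ converges almost surely to a constant. For geometric distributions we identify the time reversal of Hammersley's tree process. We use it to compute the height up to an error of order one, and to obtain a Poisson--Dirichlet law for the sizes of the small heaps. Finally, we prove that no other offspring distribution has a Poisson or Markov process of stationary roots, or independent sources and sinks. In this sense the geometric case is the only solvable one, which answers a question of Basdevant, Gerin, Gou\'er\'e and Singh.
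\end{abstract}

\noindent{\bf MSC 2020 Classification:} 60K35, 60G55, 60C05.\\
\noindent{\bf Keywords:} Hammersley's process; Heap sorting; Burke's theorem; Height of random trees; Poisson--Dirichlet distribution.

\section{Introduction}

Patience sorting splits a permutation into the smallest possible number of increasing subsequences. For a uniform permutation of size $n$ this number is close to $2\sqrt n$ and has Tracy--Widom fluctuations \cite{BDJ}. Its study, known as Ulam's problem, gave rise to Hammersley's line process \cite{Ham,AD}. Much of the probabilistic theory of that process rests on a theorem of Cator and Groeneboom \cite{CG}, modelled on Burke's theorem for queues, which describes the stationary process with time running backwards.

Byers \emph{et al.} \cite{BHMZ} and Istrate and Bonchi\c{s} \cite{IB} replaced increasing subsequences by binary \emph{heaps}, that is, binary trees whose labels increase away from the root. Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS} allowed random degrees. Fix a law $\mu\neq\delta_1$ on $\N=\{1,2,\ldots\}$. Let the \emph{labels} $U_i$ be uniform on $[0,1]$ and the \emph{numbers of lives} $\nu_i$ have law $\mu$, all independently.

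\begin{algo}
A vertex $(U_i,\nu_i)$ is alive while it has fewer than $\nu_i$ children. The vertices are inserted in the order of their indices. Each one becomes a child of the living vertex whose label is closest to its own from below. When there is no such vertex, it starts a new heap.
\end{algo}

The number of heaps after $n$ steps is asymptotic to $c_\mu\log n$, in expectation \cite{BGGS} and almost surely \cite{BS}. The constant is explicit when $\mu$ is geometric. The last section of \cite{BGGS} asks whether other laws are exactly solvable, and suggests that quantities other than the number of heaps deserve attention.

For a tree used as a data structure, the basic such quantity is the height. We count a vertex among its own ancestors and descendants, and call its number of ancestors its \emph{depth}. Let $\mathbf H(n)$ be the largest depth after $n$ steps. A branch is an increasing subsequence, so $\mathbf H(n)$ is at most of order $\sqrt n$. We know of no better bound in the literature. The usual approach to heights compares the tree with a branching random walk \cite{Dev,Pit,Reed,ABF}. It does not apply directly, because here the subtrees compete: when a vertex dies, the labels it would have received go to its left neighbour, which may lie in another heap.

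Our first result covers all offspring laws, and binary heaps in particular.

\begin{theo}\label{th:general}
For every law $\mu\neq\delta_1$ on $\N$ there is a constant $h_\mu\in[1,\infty)$ such that
$$\frac{\mathbf H(n)}{\log n}\underset{n\to\infty}{\longrightarrow}h_\mu\qquad\text{a.s.}$$
\end{theo}

In the geometric case we find the height up to a bounded error.

\begin{theo}\label{th:geom}
Let $\mu(i)=\alpha(1-\alpha)^{i-1}$ with $\alpha\in(0,1)$, and let $z>1$ solve $z\log z=z-\alpha$. Then the sequence
$$\mathbf H(n)-\frac{z}{1-\alpha}\log n+\frac{3}{2\log z}\log\log n,\qquad n\geq 3,$$
is tight.
\end{theo}

For $\alpha=1/2$, that is for mean two, the centring is $4.311\ldots\log n-1.953\ldots\log\log n$, the same as for random binary search trees \cite{Dev,Reed}. At $\alpha=0$ the formula becomes $e\log n-\frac32\log\log n$, the height of the random recursive tree \cite{ABF}. Constants of the same form occur for weighted recursive trees \cite{PS}.

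The sizes of the heaps also have an explicit limit.

\begin{theo}\label{th:sizes}
Let $\mu$ be as in Theorem \ref{th:geom} and put $\theta=1/(1-\alpha)$. The proportion of vertices in the $k$-th heap created converges a.s.\ to a limit $W_k$. As $b\to\infty$, the point process $\{b(1-W_1-\cdots-W_k),\,k\geq1\}$ converges in law to the Poisson process on $(0,\infty)$ with intensity $\theta\,dx/x$.
\end{theo}

The spacings of this Poisson process in $(0,1)$ have the Poisson--Dirichlet law with parameter $\theta$ \cite{ABT}. So this law describes how the small labels are shared among the heaps.

For every $\mu$, the algorithm has a stationary version, which is a random tree $\G$ drawn with vertical and horizontal segments in the upper half-plane \cite{BGGS}. The segments which enter a box from below, marked with their remaining lives, are its \emph{sources}. Those which enter from the right are its \emph{sinks}. Let $\mathcal N$ be the set of heights at which $\G$ crosses the vertical axis. Its law is the stationary law of the roots. In the geometric case $\mathcal N$ is Poisson and the sources are independent of the sinks, and all exact computations start from these facts. We show that they have no analogue for any other law.

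\begin{theo}\label{th:rigid}
For a law $\mu\neq\delta_1$ on $\N$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is geometric.
\item[(b)] $\mathcal N$ is a Poisson process.
\item[(c)] $\mathcal N$ is a Markov chain of some finite order $k\geq1$: for every $s>0$, given the first $k$ points above $s$, the next one is independent of the points below $s$.
\item[(d)] The sources and the sinks of every box are independent.
\end{itemize}
\end{theo}

The failure of (d) outside the geometric case was predicted in \cite[Remark 4.5]{BGGS}. That remark also predicts that every ray of $\G$ has a vertical asymptote, which we prove in Corollary \ref{cor:rays}.

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:tools} contains estimates valid for all $\mu$. The main one says that neither ancestral lines nor perturbations travel much further than $1/t$ after time $t$.
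\item Section \ref{sec:geom} treats the geometric case.
\begin{itemize}
\item[(a)] We prove a Burke theorem (Theorem \ref{th:burke}): run backwards, the tree process is a line process in which the lines also die, at rate $1/t$.
\item[(b)] We deduce the law of the birth times along an ancestral line, and Theorem \ref{th:sizes}.
\item[(c)] We prove Theorem \ref{th:geom}. The two moment scheme is that of branching random walks \cite{Bra,ABR,AS}, with a decoupling inequality (Lemma \ref{lem:two}) in place of the branching property.
\end{itemize}
\item Section \ref{sec:general} proves Theorems \ref{th:general} and \ref{th:rigid}. It does not depend on Section \ref{sec:geom}.
\end{itemize}

\section{The $\mu$-Hammersley process and its barriers}\label{sec:tools}

Throughout, $p:=1-\mu(1)>0$. The positive constants $c,C$ depend only on $\mu$, and on any auxiliary parameter $\varepsilon$ that has been fixed. They may change from line to line.

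\subsection{Definitions}

Let $\Xi$ be a Poisson point process (PPP) on $\R\times(0,\infty)\times\N$ with intensity $dx\otimes dt\otimes\mu$. An atom $(x,t,\nu)$ creates at time $t$ a particle at $x$ with $\nu$ lives. It takes one life from the nearest particle on its left, its father. A particle disappears when it has no life left. We draw a vertical segment for the lifetime of each particle, and a horizontal segment from each atom to its father. We call the result a \emph{picture}.

In a box or a strip, a picture is determined by the atoms, the sources and the sinks. A sink sends a horizontal segment from the right side, which takes a life from the rightmost particle. A horizontal segment that meets no particle leaves by the left side. Nothing on the left of a vertical line affects the picture on its right.

The \emph{forest of $[a,b]$} is the picture in $[a,b]\times(0,\infty)$ with no source and no sink, and $\G_b$ denotes the same object on $(-\infty,b]$. Let $H(t)$ be the height at time $t$ of the forest of $[0,1]$. It is $\mathbf H$ evaluated at a Poisson process of rate one. As $\mathbf H$ is non-decreasing, it suffices to prove Theorems \ref{th:general} and \ref{th:geom} for $H$.

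We use three facts from \cite{BGGS} (the introduction, Theorem 4.4 and Theorem 3.7, in the numbering of the arXiv version).
\begin{itemize}
\item[(F1)] For any finite sequence, the algorithm uses the smallest possible number of heaps.
\item[(F2)] Almost surely, on each compact box of $\R\times(0,\infty)$, the pictures $\G_b$ coincide for large $b$ with a limit $\G$.
\item[(F3)] If $\mu$ is geometric with parameter $\alpha$, then the sources, sinks and atoms of $\G$ in a box $[a,b]\times[s,t]$ are independent. The sources form a PPP of intensity $(1-\alpha)s$, with i.i.d.\ lives of law $\mu$. The sinks form a PPP of intensity $d\tau/((1-\alpha)\tau)$.
\end{itemize}
By (F2), the law of $\G$ is invariant under horizontal translations and under the scalings $(x,t)\mapsto(x/r,rt)$. Also, the part of $\G$ in $(x,\infty)\times(0,t]$ is a function of the atoms in that region. We write $N(s,t]=|\mathcal N\cap(s,t]|$.

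The \emph{ancestral line} from a point $(x,t)$ moves left until it meets a vertical segment, follows that segment down to its atom, and repeats. The ancestral line from an atom thus runs through its ancestors.

The dynamics is monotone. Regard a particle with $k$ lives as $k$ units at the same place. Removing the nearest unit on the left of a given point preserves inclusion between two configurations, and does not increase the difference of their sizes. This gives the following.
\begin{itemize}
\item[(M)] For the same atoms, a picture with more sources and fewer sinks has more units at all times, and fewer horizontal segments across any vertical line, both in the sense of inclusion. If $j$ extra removals are made, at most $j$ units are missing at any time.
\end{itemize}
A picture in a strip is \emph{admissible} if it is built from $\Xi$ with no source and with sinks chosen among those of $\G$. The forest of an interval is admissible, and so is a restriction of $\G$. As in \cite{BS}, we also use the picture $\G^s$ built only from the atoms born after time $s$. It is a copy of $\G$ shifted upwards by $s$. By (M), an admissible picture contains all the units of $\G$ in its strip, hence all those of $\G^s$.

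\subsection{Barriers}

\begin{lem}\label{lem:sinks}
For all $s,y>0$ we have $\P\{N(s,4s]>y\}\leq Ce^{-y}$.
\end{lem}

\begin{proof}
Let $g(w,r,y)$ be the probability that the forest of $[0,w]$ has more than $y$ roots born in $(1,r]$, with $g=0$ for $w\leq0$. Suppose that $y\geq16e^3r/p$ and put $k=16y/p$. We claim that
\begin{equation}\label{eq:rec}
g(w,r,y)\leq 2e^{-y}+g\big((w-k)/2,\,2r,\,4y\big).
\end{equation}
Let $\ell$ be the length of the longest decreasing sequence of atoms in $[0,k]\times(1,r]$. These atoms can be split into $\ell$ increasing sequences. Since $\P\{\ell\geq n\}\leq(kr)^n/n!^2$, we have $\P\{\ell>y\}\leq e^{-y}$. For $w\leq k$, the claim follows from (F1) and (M).

Let $w>k$. With probability at least $1-e^{-y}$, the box $[0,k]\times(1/2,1]$ contains at least $4y$ atoms with two lives or more. By scaling, the last term of \eqref{eq:rec} is the probability that more than $4y$ horizontal segments cross $\{k\}\times(1/2,r]$. Outside these two exceptional events, $[0,k]$ holds at time $1$ at least as many units as it receives sinks during $(1,r]$.

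Now list the particles of $[0,k]$ at time $1$ in decreasing order, with their remaining lives. Continue the list with the atoms and sinks of $[0,k]\times(1,r]$ in order of time, giving the sinks decreasing labels larger than $k$. On this list the algorithm makes one heap for each initial particle and one for each root born in $(1,r]$. Another partition into heaps attaches the sinks to the initial particles and uses $\ell$ increasing sequences for the atoms. By (F1) there are at most $\ell$ roots, which proves \eqref{eq:rec}.

The condition $y\geq16e^3r/p$ is preserved when \eqref{eq:rec} is iterated, and the iteration stops after finitely many steps. Hence $g(w,4,y)\leq Ce^{-y}$. Let $w\to\infty$ and use scaling.
\end{proof}

Put $\rho=1+p/8$. We say that an interval $I$ is \emph{$\tau$-blocked} if some particle of $\G^{\tau/4}$ in $I$ is alive throughout $[\tau,\rho\tau]$. This event depends only on the atoms born in $(\tau/4,\rho\tau]$. The particle is then alive in every admissible picture containing $I$, and no horizontal segment passes it during that period.

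\begin{lem}\label{lem:block}
$\P\{I\text{ is not $\tau$-blocked}\}\leq Ce^{-c\tau|I|}$.
\end{lem}

\begin{proof}
Let $X$ count the atoms of $I\times(\tau/2,\tau]$ with at least two lives, and $Y$ the atoms of $I\times(\tau,\rho\tau]$. Let $Z$ count the sinks of $I\times(\tau/2,\rho\tau]$ in $\G^{\tau/4}$. If $X>Y+Z$, there are more units in $I$ at time $\tau$ than removals during $(\tau,\rho\tau]$, so $I$ is blocked. The variables $X$ and $Y$ are Poisson with means $p\tau|I|/2$ and $p\tau|I|/8$. The variable $Z$ is stochastically smaller than $N(\tau/4,\tau]$, so Lemma \ref{lem:sinks} applies to it.
\end{proof}

\begin{prop}[\textbf{Barrier}]\label{prop:barrier}
For $J=[a,b]$ and $\tau>0$ there is an event $\B(J,\tau)$, determined by the atoms of $(a,\infty)\times(\tau/4,\infty)$ and of probability at least $1-Ce^{-c\tau|J|}$, on which the following holds for all admissible pictures containing $J$.
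\begin{itemize}
\item[(i)] An ancestral line that starts in $[b,\infty)\times[\tau,\infty)$ is still on the right of $a$ when it comes down to time $\tau$.
\item[(ii)] If two pictures have the same units in $[x,b]$ at time $\tau$, where $x\leq a$, then they coincide in $[x,a]\times(\tau,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
Cut $J$ into consecutive intervals of lengths $(1-\rho^{-1/2})\rho^{-i/2}|J|$, $i\geq0$. Do this once from left to right, giving $I_0,I_1,\ldots$, and once from right to left, giving $I'_0,I'_1,\ldots$. Let $\B(J,\tau)$ be the event that $I_i$ and $I_i'$ are $\tau\rho^i$-blocked for all $i$. Lemma \ref{lem:block} gives the bound on its probability. Let $\xi_0<\xi_1<\cdots$ and $\xi'_0>\xi'_1>\cdots$ be blocking particles.

An ancestral line on the right of $\xi_i$ at some time in $[\tau\rho^i,\tau\rho^{i+1}]$ has position at least $\xi_i$ at time $\tau\rho^i$. Descending induction on $i$ gives (i). If two pictures agree strictly on the left of $\xi'_i$ at time $\tau\rho^i$, they continue to agree there until time $\tau\rho^{i+1}$. Induction on $i$ gives (ii).
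\end{proof}

\begin{cor}\label{cor:rays}
\begin{itemize}
\item[(i)] Almost surely, every forward ray of $\G$ has a vertical asymptote.
\item[(ii)] Fix $w>0$. With probability tending to one as $b\to\infty$, the pictures $\G_b$ and $\G$ have the same units in $[-w,w]$ at all times.
\end{itemize}
\end{cor}

\begin{proof}
Almost surely, for each rational $\tau>0$, the event $\B([m,2m],\tau)$ holds for all large integers $m$. So the descendants of any vertex have bounded labels, which gives (i). For (ii), take $\tau$ large so that $\B([w,w+1],\tau)$ is likely. The strip $[-w,w+1]$ has a lowest atom. By (F2), the two pictures therefore have the same units there up to time $\tau$ when $b$ is large. Apply Proposition \ref{prop:barrier}(ii).
\end{proof}

\subsection{Numbers of ancestors and of descendants}

\begin{lem}\label{lem:crude}
Let $r\geq2$, $s>0$ and $|I|=1/s$. With probability at least $1-C/r$, in every admissible picture, each vertex of $I\times(s,rs]$ has at most $C\log r$ ancestors born after time $s$.
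\end{lem}

\begin{proof}
We may assume that $s=1$ and $r=\rho^n$. Cover $I$ by at most $r+1$ intervals $[y_n,y_n+1/r]$, and fix one of them. For $j=n-1,\ldots,0$, let $k_j\geq1$ be the least integer for which $[y_{j+1}-k_j\rho^{-j},y_{j+1}]$ is $\rho^j$-blocked. Let $y_j$ be the left end of this interval. For a vertex of $[y_n,y_n+1/r]\times(1,r]$, the ancestors born after time $1$ lie in
$$\bigcup_{j<n}\,[y_j,y_n+1/r]\times(\rho^j,\rho^{j+1}].$$
This region has area at most $1+\rho\sum k_j$.

Fix $q$ with $\rho^{q-1}\geq4$. Blocking events whose levels $j$ are distinct and congruent modulo $q$ are independent. Apply Lemma \ref{lem:block} in each residue class, and take the geometric mean of the $q$ bounds. A prescribed value of $(k_j)$ then has probability at most $C^ne^{-c\sum k_j}$. It follows that $\P\{\sum k_j>C_1n\}\leq r^{-2}$ for a large constant $C_1$.

There are at most $2^{C_1n}$ sequences with $\sum k_j\leq C_1n$. For each, the number of atoms in the corresponding deterministic region is Poisson with mean $O(n)$. For $C_2$ large it exceeds $C_2n$ with probability at most $2^{-C_1n}r^{-2}$. A union bound completes the proof.
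\end{proof}

Each new particle appears immediately on the right of its father. So the living descendants of a vertex are always consecutive among the living particles. The next lemma shows that their number grows polynomially, even if the vertex is chosen for being exceptionally deep. The \emph{pattern} of a finite sequence $(U_i,\nu_i)$ consists of the $\nu_i$ and the relative order of the $U_i$. As observed in \cite{IB}, it determines the forest.

\begin{lem}\label{lem:urn}
Let $1\leq s\leq t$. In the forest of $[0,1]$, choose a vertex born before $s$ as a function of the pattern at time $s$. Let $A$ be its number of living descendants at time $t$, with $A=\infty$ if there is no vertex to choose. Then $\E[1/A]\leq C(s/t)^{p/4}$.
\end{lem}

\begin{proof}
Condition on the numbers $n$ and $n'$ of atoms at times $s$ and $t$. After $m\geq n$ insertions, let $A_m$ be the number of living descendants. Let $D_m$ be the number of descendants born with at least two lives. The leaves of the subtree are alive, and they outnumber its vertices with two children or more. So $A_m$ is at least the number of dead vertices counted by $D_m$, as well as the number of living ones. Hence $A_m\geq\max(1,D_m/2)\geq(D_m+2)/4$.

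Given the pattern, the rank of the next label is uniform. Thus $D_m$ increases with probability at least $pA_m/(m+1)$, and
$$\E\Big[\frac1{D_{m+1}+1}\Big]\leq\Big(1-\frac p{4(m+1)}\Big)\E\Big[\frac1{D_m+1}\Big].$$
This gives $\E[1/A\mid n,n']\leq4((n+1)/(n'+1))^{p/4}$. Since $\E[(n+1)/(n'+1)]\leq2s/t$, Jensen's inequality completes the proof.
\end{proof}

\subsection{From small probability to large probability}

Let $H^\circ(t)$ be the largest depth at time $t$, in the forest of $[0,1]$, of a vertex with label at most $3/4$. It is zero if there is none.

\begin{prop}[\textbf{Amplification}]\label{prop:amp}
There is a constant $C_0$ with the following property. Let $K\geq2$ and $K'=\exp(C_0\log^3K)$. Suppose that $\P\{H^\circ(t)\geq d\}\geq1/K$ for some $t>0$ and $d\geq1$. Then, with probability at least $1-C/K$, every admissible picture on $[0,1]$ has a vertex of depth at least $d$ in $[0,1/2]\times(0,K't]$.
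\end{prop}

\begin{proof}
By scaling, we work on $[0,K']$ up to time $t$. Place $\lfloor K'/4\rfloor$ disjoint cells of length $2$ in $[0,K'/2]$. By Lemma \ref{lem:sinks} there is an integer $m\leq C\log^2K$ with $\P\{N(K^{-2}/2,K]>m\}\leq1/K$. Call the cell $[0,2]$ \emph{successful} if
\begin{itemize}
\item[1.] $H^\circ(t)\geq d$, and $[0,1]\times(0,K^{-2}]$ contains no atom;
\item[2.] $[1,1+1/K]\times(K^{-2}/2,K^{-2}]$ contains at least $m$ atoms with two lives or more;
\item[3.] $[1,1+1/K]\times(K^{-2},K]$ contains no atom.
\end{itemize}
Define success of the other cells by translation. The three events are independent, with probabilities at least $1/(2K)$, $\exp(-C\log^3K)$ and $1/e$. Different cells are independent. For $C_0$ large, some cell is therefore successful with probability at least $1-1/K$.

Condition on the location of the \emph{leftmost} successful cell, and translate that cell to $[0,2]$. The atoms on the right of $1+1/K$ are not affected by the conditioning. So, with conditional probability at least $1-1/K$, at most $m$ segments of $\G$ cross $\{1+1/K\}\times(K^{-2}/2,K]$. The event $\B([3/4,1],K)$ is independent of condition 2 and of the earlier cells, jointly with conditions 1 and 3. It thus fails with conditional probability at most $CKe^{-cK}$.

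Suppose that neither failure occurs, and take any admissible picture. By conditions 2 and 3, no segment crosses $\{1\}\times(K^{-2},K]$. Earlier segments find $[0,1]$ empty. The picture therefore has the same units in $[0,1]$ as the forest of $[0,1]$ until time $K$. By Proposition \ref{prop:barrier}(ii), this remains true in $[0,3/4]$ for ever. Condition 1 provides the required vertex.
\end{proof}

\subsection{The right boundary}

It remains to compare $H$ with $H^\circ$. Let $\Rec(t)$ be the number of running maxima of the labels in $[0,1]$ up to time $t$. Each running maximum is a child of the previous one, so
\begin{equation}\label{eq:lowrec}
H(t)\geq\max(H^\circ(t),\Rec(t)).
\end{equation}
Given $n$ atoms, $\Rec(t)$ is a sum of independent Bernoulli variables with parameters $1/i$, $i\leq n$. Hence $\Rec(t)\sim\log t$ a.s., and for $\varepsilon>0$, $t\geq1$ and $y\geq0$,
\begin{equation}\label{eq:rectail}
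\P\{\Rec(t)>(1+\varepsilon)\log t+y\}\leq Ct^{-c}e^{-cy}.
\end{equation}

Put $x_k=1-2^{-k}$. Let $H_k(T)$ be the largest depth at time $T$, in the forest of $[x_k,1]$, of a vertex with label at most $x_{k+2}$. By scaling it has the law of $H^\circ(2^{-k}T)$.

\begin{prop}\label{prop:boundary}
Let $T\geq2e$, let $k_1$ be the largest integer with $2^{-k_1}T\geq e$, and let $K_0,\ldots,K_{k_1}\geq2e$. Outside an event of probability at most $C\sum_k1/K_k$,
$$H(T)\leq\max_{0\leq k\leq k_1}\big(H_k(T)+\Rec(2^k)+C\log K_k\big).$$
\end{prop}

\begin{proof}
Put $V_k=[x_k,1]\times(0,K_k2^k]$. Labels below $3/4$ are covered by $H_0(T)$. A vertex born before $T$ with label above $x_{k_1}$ lies in $V_{k_1}$. On $\B([x_k,x_{k+1}],K_k2^k)$, a vertex with label in $[x_{k+1},x_{k+2}]$ has its root in the forest of $[x_k,1]$ inside $V_k$. So it suffices to prove the following, where $K=K_k$: with probability at least $1-C/K$, all vertices of $V_k$ have depth at most $\Rec(2^k)+C\log K$ in the forest of $[0,1]$.

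Let $t=2^k/K$ and $s=tK^{-8/p}$. If $s<K$, then $K2^k\leq K^C$. The claim then follows from Lemma \ref{lem:crude} and a Poisson bound on the number of atoms born before time $1$.

If $s\geq K$, each of the following holds with probability at least $1-C/K$.
\begin{itemize}
\item No vertex of $V_k$ is born before $t$.
\item The ancestral lines from $V_k$ are in $[1-K/t,1]$ at time $t$ (Proposition \ref{prop:barrier}), and this interval contains at most $2K$ particles at that time.
\item There is a rightmost particle $v$ at time $s$, and it has at least $2K$ living descendants at time $t$ (Lemma \ref{lem:urn}).
\item Each vertex of $V_k$ has at most $C\log K$ ancestors born after $s$ (Lemma \ref{lem:crude}).
\end{itemize}
The living descendants of $v$ are consecutive and include the rightmost particle. So all vertices of $V_k$ descend from $v$. Since $v$ has depth $\Rec(s)$ and has no child at time $s$, the claim follows.
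\end{proof}

\section{Geometric case}\label{sec:geom}

In this section $\mu$ is geometric with parameter $\alpha$. We write $\beta=1-\alpha$ and $\theta=1/\beta$. When a horizontal segment meets a vertical one, the vertical one ends with probability $\alpha$, independently of the picture drawn so far. We call the meeting point a \emph{corner} if it ends, and a \emph{junction} otherwise. Given the picture up to time $t$, the remaining lives are i.i.d.\ with law $\mu$.

\subsection{Reversal from top to bottom}

The proof of the next theorem compares two densities on the space of pictures. This method was used for translation invariant systems of lines by Boyer, Casse, Enriquez and Singh \cite{BCES} and by Casse \cite{Cas}.

\begin{theo}[\textbf{Burke theorem for Hammersley's trees}]\label{th:burke}
The picture $\G$ in a box $[a,b]\times[s,t]$, with $s>0$, can be generated from top to bottom by the following independent mechanisms.
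\begin{itemize}
\item Vertical segments start downwards from a PPP of intensity $\beta t$ on the top side.
\item Horizontal segments start rightwards from a PPP of intensity $\theta\,d\tau/\tau$ on the left side.
\item The corners form a PPP of intensity $\alpha$. Each sends one segment downwards and one rightwards.
\item At height $\tau$, each vertical segment emits horizontal segments to the right at rate $1/\tau$.
\end{itemize}
A horizontal segment runs until it meets a vertical one, where both end, or until it reaches the right side.
\end{theo}

\begin{proof}
A picture is specified by its combinatorial type, one abscissa for each vertical segment, and one height for each horizontal segment. The two procedures produce the same set of pictures. We compare their densities with respect to Lebesgue measure in these coordinates.

Let $w=b-a$. Let $n_{\rm bot},n_{\rm top},n_{\rm c},n_{\rm j}$ count the points on the bottom side, the points on the top side, the corners and the junctions. In the products below, $\tau$ is the height of the point or horizontal segment, and $\tau_-<\tau_+$ are the heights of the ends of the vertical segment. By (F3), the density of $\G$ is
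$$e^{-\beta sw-w(t-s)}\Big(\frac st\Big)^{\theta}(\beta s)^{n_{\rm bot}}\,\alpha^{n_{\rm c}}\beta^{n_{\rm j}}\prod_{\rm right}\frac1{\beta\tau}.$$
The total emission rate of a vertical segment is $\log(\tau_+/\tau_-)$. So the density of the reversed procedure is
$$e^{-\beta tw-\alpha w(t-s)}\Big(\frac st\Big)^{\theta}(\beta t)^{n_{\rm top}}\,\alpha^{n_{\rm c}}\prod_{\rm left}\frac1{\beta\tau}\prod_{\rm junctions}\frac1\tau\prod_{\rm vertical}\frac{\tau_-}{\tau_+}.$$
The exponential factors agree. An atom is the lower end of a vertical segment and the right end of a horizontal one. A corner is an upper end and a left end. Therefore
\begin{align*}
\prod_{\rm vertical}\beta\tau_-\prod_{\rm horizontal}\frac1{\beta\tau}&=(\beta s)^{n_{\rm bot}}\prod_{\rm right}\frac1{\beta\tau},\\
\prod_{\rm vertical}\beta\tau_+\prod_{\rm horizontal}\frac1{\beta\tau}&=(\beta t)^{n_{\rm top}}\prod_{\rm left}\frac1{\beta\tau}\prod_{\rm junctions}\frac1{\beta\tau}.
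\end{align*}
The ratio of these two identities shows that the densities are equal.
\end{proof}

Let $\F^+(x,\tau)$ be the $\sigma$-field generated by $\G$ in the quadrant $(x,\infty)\times[\tau,\infty)$, including the remaining lives of its sources and the lives of its atoms. Let $\F^-(x,\tau)$ be generated by the horizontal segments crossing $\{x\}\times(0,\tau]$ and by all the atoms on the left of $x$, whatever their birth time.

\begin{cor}\label{cor:indep}
$\F^+(x,\tau)$ and $\F^-(x,\tau)$ are independent.
\end{cor}

\begin{proof}
In a box $[x,b]\times[s,\tau]$, the points of the left side are independent of those of the top side by Theorem \ref{th:burke}. This stays true when the remaining lives are attached to the latter. By (F3), both are independent of the atoms and sinks of $[x,b]\times(\tau,\infty)$. So the points of the left side are independent of the picture in $[x,b]\times[\tau,\infty)$ with its lives. Let $s\to0$ and $b\to\infty$. Finally, the atoms on the left of $x$ are independent of everything on the right.
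\end{proof}

\subsection{The law of an ancestral line}

\begin{prop}\label{prop:line}
Consider the ancestral line from $(x,T)$ in $\G$, and let $0<\tau\leq T$. The birth times smaller than $\tau$ of its atoms form a PPP on $(0,\tau)$ with intensity $\theta\,d\sigma/\sigma$. This PPP is independent of the $\sigma$-field generated by the later birth times and $\F^+(x,\tau)$.
\end{prop}

\begin{proof}
Let $(\xi,\sigma)$ be the first atom of the line born before $\tau$, and $\Gamma$ the set of birth times of the subsequent ones. Let $Y\geq0$ be measurable for the $\sigma$-field of the statement, and let $g\geq0$. We compute $\E[Yg(\sigma,\Gamma)]$ with Mecke's formula \cite{LP}, by adding an atom $(\xi,\sigma,\nu)$ to $\Xi$, where $\xi<x$ and $\sigma<\tau$.

The addition changes nothing on the right of $\xi$, and nothing before time $\sigma$. Let $N_\xi$ count the horizontal segments crossing the abscissa $\xi$ in the original picture. The new atom is the first atom of the line born before $\tau$ exactly when two conditions hold. First, the original line reaches the abscissa $\xi$ at a height $\tau'\geq\tau$. Second, $\nu>N_\xi(\sigma,\tau]+N_\xi(\tau,\tau')$. Averaging over $\nu$ gives the factor
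$$\beta^{N_\xi(\sigma,\tau]}\,\beta^{N_\xi(\tau,\tau')}.$$
The first condition and, when it holds, $Y$ and $N_\xi(\tau,\tau')$ are measurable for $\F^+(\xi,\tau)$. The variables $N_\xi(\sigma,\tau]$ and $\Gamma$ are measurable for $\F^-(\xi,\tau)$. They are independent of each other by Corollary \ref{cor:indep} at $(\xi,\sigma)$. Moreover $\E[\beta^{N_\xi(\sigma,\tau]}]=(\sigma/\tau)^{\alpha\theta}$, and $\alpha\theta=\theta-1$. Consequently
$$\E[Yg(\sigma,\Gamma)]=\E[Y]\int_0^\tau\frac{\theta\sigma^{\theta-1}}{\tau^\theta}\,\E[g(\sigma,\Gamma_\sigma)]\,d\sigma,$$
where $\Gamma_\sigma$ is the set of birth times on the line from $(0,\sigma)$. The factor $\E[Y]$ is identified by taking $g=1$.

Iterate this identity with $\tau=T$. The ratios of successive birth times are then i.i.d.\ with density $\theta u^{\theta-1}$ on $(0,1)$, which characterizes the stated PPP. The identity for general $\tau$ completes the proof.
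\end{proof}

\subsection{Sizes of the heaps}

Cutting $\G$ along the vertical axis splits its right half into heaps, indexed by the birth times $r\in\mathcal N$ of their roots. Let $X_r(T)$ be the leftmost particle of heap $r$ at time $T$. It is non-decreasing in $T$ and decreasing in $r$.

\begin{prop}\label{prop:ewens}
Let $\epsilon_k=1$ if the $k$-th particle on the right of $0$ at time $T$ is the leftmost of its heap, and $\epsilon_k=0$ otherwise. The $\epsilon_k$ are independent of each other and of the positions of the particles, and $\P\{\epsilon_k=1\}=\theta/(\theta+k-1)$.
\end{prop}

These are the variables of the Feller coupling for the Ewens sampling formula \cite{ABT}.

\begin{proof}
Use Theorem \ref{th:burke} in $[0,w]\times[s,T]$, with $w\to\infty$ and $s\to0$. Each particle at time $T$ starts a \emph{track}. When the horizontal segment from a corner ends a vertical segment, the track continues on the vertical segment of that corner. This preserves the order of the tracks. A track ends when it is hit by an emission from its left neighbour, in which case the two belong to the same heap. It also ends when it is hit by a segment from the left side, in which case it has reached a root. So $\epsilon_k=1$ exactly when track $k$ ends in the second way.

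In the time scale $\log(T/\tau)$, the leftmost remaining track ends at rate $\theta$ and every other track at rate $1$, whatever their positions. The time needed to end the first $k-1$ tracks is a sum of independent exponential variables of rates $\theta+j-1$, $1\leq j<k$. It is independent of the order in which they end, and that order determines $\epsilon_1,\ldots,\epsilon_{k-1}$. Track $k$ outlasts them with probability $\prod_{j<k}(\theta+j-1)/(\theta+j)=\theta/(\theta+k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sizes}]
The particles at time $T$ form a PPP of intensity $\beta T$. By Proposition \ref{prop:ewens}, $\{X_r(T)\}$ converges in law to the PPP of intensity $\theta\,dx/x$. Each $X_r(T)$ has a finite limit $X_r(\infty)$ by Corollary \ref{cor:rays}(i). Roots born at small times have large labels. By tightness, for each $\delta>0$ only finitely many $r\geq1$ satisfy $X_r(\infty)>\delta$. Hence $\{X_r(\infty)\}$ is a PPP of intensity $\theta\,dx/x$.

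In the forest of $[0,1]$, a new label joins the $k$-th heap if it falls between the leftmost particles of heaps $k$ and $k-1$, the latter being replaced by $1$ when $k=1$. These positions converge. So $W_k$ exists, and $1-W_1-\cdots-W_k$ is the limit of the leftmost particle of heap $k$. After multiplication by $b$, these limits are distributed as those of the forest of $[0,b]$. By Corollary \ref{cor:rays}(ii), the latter agree with $\{X_r(\infty)\}$ on any bounded interval with probability tending to one.
\end{proof}

\subsection{Random walk estimates}

Put $h=\theta z>1$, $\lambda=\log z$ and
$$m(L)=hL-\frac3{2\lambda}\log L.$$
Let $L$ be a large integer. Set $M=\lfloor m(L)\rfloor$, $h_L=M/L$ and $\lambda_L=\log(h_L/\theta)\in[\lambda/2,\lambda]$. We write $u^*=\min(u,L-u)$ and $f(u)=u^{1/10}$. For an ancestral line in $\G$, let
$$S(u)=h_Lu-\#\{\text{atoms of the line born in }(1,e^u]\}.$$
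By Proposition \ref{prop:line}, the count is a Poisson process of rate $\theta$. Let $\Q$ be the law under which its rate is $h_L$, so that $S$ is centred.

The function $I(v)=v\log(v/\theta)-v+\theta$ satisfies $I(h)=1$ and $I'(h)=\lambda$. Thus $I(h_L)=1-\frac{3\log L}{2L}+O(1/L)$. On an interval of length $r\leq L$ over which $S$ has increment $\Delta S$, we get
\begin{equation}\label{eq:tilt}
\frac{d\P}{d\Q}=e^{\lambda_L\Delta S-rI(h_L)}\asymp e^{\lambda_L\Delta S-r}L^{\frac{3r}{2L}}\leq e^{\lambda_L\Delta S-r}(1+r)^{3/2}.
\end{equation}
The last step uses the convexity of $r\mapsto L^{r/L}$.

We need the standard ballot estimate: for $a,b,r\geq0$,
\begin{equation}\label{eq:ballot}
\Q\{S\geq-a\text{ on }[0,r],\ S(r)\leq b-a\}\leq C\frac{(1+a)(1+b)^2}{(1+r)^{3/2}},
\end{equation}
and the same for $-S$. It is stated in \cite[Lemma A.1]{AS} for centred random walks of finite variance, and applies here after rescaling the rate to one and sampling at integer times. By the Markov property at $k\in[0,r]$,
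\begin{multline}\label{eq:ballot2}
\Q\{S\geq-a\text{ on }[0,r],\ S(k)\leq b'-a,\ S(r)\leq b-a\}\\ \leq C\frac{(1+a)(1+b')^3(1+b)^2}{(1+k)^{3/2}(1+r-k)^{3/2}}.
\end{multline}
From this we deduce that
\begin{equation}\label{eq:curved}
\Q\{S(u)\geq-a-f(u\wedge(r-u))\text{ for all }u\leq r,\ S(r)\leq1\}\leq C\frac{(1+a)^4}{(1+r)^{3/2}}.
\end{equation}
Indeed, let the minimum of $S$ be attained at $u_0$. Put $k=\lceil u_0\rceil\wedge r$ and $v=\lceil-S(u_0)\rceil$, so that $v\leq a+f(k\wedge(r-k))+2$. Apply \eqref{eq:ballot2} with $(a,b',b)$ replaced by $(v,1+h,v+1)$, and sum over $v$ and $k$. The bound follows because $\sum_kf(k)^4k^{-3/2}<\infty$.

\subsection{Upper bound for the height}

\begin{lem}\label{lem:upper}
For $t\geq e$ and $y\geq0$ we have $\P\{H^\circ(t)>m(\log t)+y\}\leq Ce^{-cy}$.
\end{lem}

\begin{proof}
We may assume that $t=e^L$ with $L$ a large integer, and that $y$ is large. We first work in $\G$. Call a vertex born at time $e^r$, with $0<r\leq L$, \emph{high} if it has more than $h_Lr+y+f(r^*)$ ancestors born after time $1$. Suppose that a vertex of $[0,1]\times(1,t]$ has more than $M+y+1$ such ancestors. Then it is high. On $\B([-y,0],1)$, its oldest high ancestor has its label in $[-y,1]$.

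Let $e^r$ be the birth time of that ancestor. The ancestral line from it, which does not count the vertex itself, satisfies $S(r)\leq1-y-f(r^*)$. For $u\leq r$ it also satisfies
$$S(u)\geq-y-1-f(u^*)\geq-y-1-f(r^*)-f(u\wedge(r-u)).$$
By Mecke's formula, \eqref{eq:tilt} and \eqref{eq:curved}, the expected number of such vertices is at most
$$C(1+y)\int_0^L(2+y+f(r^*))^4e^{-\lambda_L(y+f(r^*))}\,dr\leq Ce^{-cy}.$$
So, outside an event $E$ of probability at most $Ce^{-cy}$, each vertex of $\G$ in $[0,1]\times(0,t]$ has at most $M+2y$ ancestors in this box. Here we have also bounded the number of atoms in $[0,1]^2$.

We now remove the sinks. Let $K\geq1$. Let $D$ be the event that $[0,1]\times(0,1/K]$ contains no atom, and that adding to the forest of $[0,1]$ the sinks of $\G$ later than $K$ changes nothing in $[0,3/4]$. Proposition \ref{prop:barrier} gives $\P(D^c)\leq C/K$. By (F3), the event $D'$ that $\G$ has no sink on $\{1\}\times(1/K,K]$ has probability $K^{-2\theta}$. It is independent of the pair formed by $D$ and $H^\circ(t)$. On $D\cap D'$ the forest and $\G$ have the same genealogy in $[0,3/4]$. Hence
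$$\P\{H^\circ(t)>M+2y\}\leq C/K+K^{2\theta}\P(E).$$
Take $K=e^{\varepsilon y}$ with $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}, upper bound]
Fix a small $\varepsilon>0$ and let $y$ be large. Apply Proposition \ref{prop:boundary} with $K_k=e^{\varepsilon(k+y)}$. By Lemma \ref{lem:upper} and \eqref{eq:rectail}, outside an event of probability at most $Ce^{-cy}$, we have for all $k\leq k_1$
$$H_k(T)\leq m(\log T-k\log2)+\varepsilon k+y,\qquad\Rec(2^k)\leq(1+\varepsilon)k\log2+y.$$
Moreover $m(\ell-s)\leq m(\ell)-hs+C\log(1+s)$ for $0\leq s\leq\ell-1$. Since $h>1$, a small enough $\varepsilon$ gives $\P\{H(T)>m(\log T)+Cy\}\leq Ce^{-cy}$.
\end{proof}

\subsection{Lower bound for the height}

Two ancestral lines remain dependent however far apart they are. The following inequality controls this dependence up to a constant factor, even for very rare events.

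\begin{lem}[\textbf{Decoupling}]\label{lem:two}
Let $a\in\R$, $\delta>0$ and $\tau<T$. There is an event $D(a,\delta,\tau)\in\F^+(a,\tau)$, of probability at least $1-Ce^{-c\delta\tau}$, with the following property. Let $x\leq a$ and $y\geq a+2\delta$. Let $A$ be an event determined by the ancestral line from $(x,T)$. Let $B$ be determined by the birth times larger than $\tau$ on the line from $(y,T)$. Then
$$\P(A\cap B\cap D(a,\delta,\tau))\leq2\,\P(A)\P(B).$$
\end{lem}

\begin{proof}
Put $b=a+\delta$. Let $\G'$ be the picture on $(-\infty,b]$ obtained from $\G$ by deleting the sinks later than $\tau$. It is measurable for $\F^-(b,\tau)$. Consider three events.
\begin{itemize}
\item $D_1$: the pictures $\G$ and $\G'$ have the same horizontal segments across the abscissa $a$, so that they agree on its left.
\item $D_2=\{\P(D_1\mid\F^-(b,\tau))\geq1/2\}$.
\item $D_3$: every ancestral line from $[b+\delta,\infty)\times\{T\}$ is on the right of $b$ at time $\tau$.
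\end{itemize}
The event $D_1$ is a function of the sources, atoms and sinks of $[a,b]\times[\tau,\infty)$. These sinks are independent of $\F^-(b,\tau)$, so $D_2$ is a function of these sources and atoms. Also $D_3\in\F^+(b,\tau)$. Thus $D=D_1\cap D_2\cap D_3$ belongs to $\F^+(a,\tau)$. Markov's inequality gives $\P(D_2^c)\leq2\P(D_1^c)$, and Proposition \ref{prop:barrier} then gives the bound on $\P(D)$.

Let $A'$ be the event $A$ read in $\G'$. It coincides with $A$ on $D_1$. We have $A'\cap D_2\in\F^-(b,\tau)$ and $B\cap D_3\in\F^+(b,\tau)$. By Corollary \ref{cor:indep},
$$\P(A\cap B\cap D)\leq\P(A'\cap D_2)\P(B)\leq2\,\P(A'\cap D_1)\P(B)\leq2\,\P(A)\P(B).\qedhere$$
\end{proof}

\begin{prop}\label{prop:lower}
With probability at least $c$, uniformly in large $L$, some ancestral line from $[0,1]\times\{e^L\}$ in $\G$ has $M$ atoms born after time $1$.
\end{prop}

\begin{proof}
\textbf{One line.} Let $A_x$ be the event that the line from $(x,e^L)$ satisfies
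$$S(L)=0,\qquad S\geq-1\text{ on }[0,L],\qquad S(k)\geq f(k^*)-C_1\text{ for }k=0,\ldots,L.$$
Under $\Q$, the first condition has probability at least $cL^{-1/2}$. Given it, the $M$ jump times are uniform. By the cyclic lemma applied to their $M+1$ spacings, with probability $1/(M+1)$ the $i$-th jump occurs after $iL/(M+1)$ for every $i$. The second condition then holds.

By \eqref{eq:ballot2}, the $\Q$-probability that the first two conditions hold and the third fails is at most $CL^{-3/2}\sum f(k)^3k^{-3/2}$, where the sum is over $k$ with $f(k)>C_1-1$. We fix $C_1$ large, and obtain $\Q(A_x)\geq cL^{-3/2}$. With \eqref{eq:tilt} and \eqref{eq:ballot}, this gives $\P(A_x)\asymp e^{-L}$. So
$$Z=e^L\int_0^1\ind_{A_x}\,dx$$
satisfies $\E[Z]\geq c$. We must show that $\P\{Z>0\}\geq c$.

For an integer $j<L$, the event $A_y$ implies the event $B_{y,j}$ that $S(u)-S(L)\geq-1$ on $[j,L]$ and $S(j)-S(L)\geq f(j^*)-C_1$. The latter depends only on the birth times larger than $e^j$. Split according to the value of $S(j)-S(L)$, and apply \eqref{eq:tilt} and \eqref{eq:ballot} to the reversed walk. This yields
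\begin{equation}\label{eq:late}
\P(B_{y,j})\leq Ce^{j-L}e^{-cf(j^*)},
\end{equation}
where we may take $c\leq1$.

\medskip
\textbf{Two lines.} Let $K\geq1$ be an integer. For $0\leq k<L$ put
$$\delta_k=e^{-k-1}/3,\qquad j=j(k)=k+\big\lceil\log\big(K(1+k^*)^2\big)\big\rceil.$$
Let $G_K$ be the intersection of the events $D(a,\delta_k,e^{j(k)})$ over all $k\leq L/2$ with $j(k)<L$ and all $a\in\delta_k\mathbb Z\cap[0,1]$. Then
\begin{equation}\label{eq:GK}
\P(G_K^c)\leq C\sum_{k\geq0}e^ke^{-cK(1+k)^2}\leq Ce^{-cK}.
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\E[Z^2\ind_{G_K}]\leq CK^2.
\end{equation}
Write the left side as an integral over pairs $x<y$. Pairs with $y-x\leq e^{-L}$ contribute at most $C$. The pairs with $y-x\in(e^{-k-1},e^{-k}]$ have measure at most $e^{-k}$. For such a pair, choose $a\in\delta_k\mathbb Z$ with $x\leq a\leq y-2\delta_k$. If $j<L$, write $D=D(a,\delta_k,e^j)$. By Lemma \ref{lem:two} and \eqref{eq:late},
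\begin{align*}
e^{2L-k}\,\P(A_x\cap A_y\cap D)&\leq Ce^{j-k}e^{-cf(j^*)}\\&\leq Ce^{2(j-k)}e^{-cf(k^*)}\leq CK^2(1+k^*)^4e^{-cf(k^*)}.
\end{align*}
If $j\geq L$, then $k^*\leq j-k$, and the second line also bounds $e^{2L-k}\P(A_x)$. These terms sum to at most $CK^2$.

For $k\leq L/2$ and $j<L$, the event $G_K$ implies $D$. It remains to bound $\P(A_x\cap D^c)$ when $k>L/2$ and $j<L$. Let $Y$ be the number of atoms born after $e^j$ on the line from $(x,e^L)$. On $A_x$ we have $S(j)\leq Y$. By Proposition \ref{prop:line}, the walk $S$ on $[0,j]$ is independent of the pair formed by $Y$ and $D$. Use \eqref{eq:tilt} and \eqref{eq:ballot} on $[0,j]$, and then the Cauchy--Schwarz inequality:
$$\P(A_x\cap D^c)\leq Ce^{-j}\,\E\big[(2+Y)^2e^{\lambda Y}\ind_{D^c}\big]\leq Ce^{-j}e^{C(L-j)}e^{-c(1+L-k)^2}.$$
After multiplication by $e^{2L-k}$, these terms have a bounded sum. This proves \eqref{eq:second}.

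\medskip
\textbf{Conclusion.} Let $\kappa$ be the least $K$ for which $G_K$ holds. By \eqref{eq:GK}, $\P\{\kappa=K\}\leq Ce^{-cK}$. By the Cauchy--Schwarz inequality and \eqref{eq:second},
$$\E[Z]\leq\sum_{K\geq1}CK\,\P\{Z>0,\ \kappa=K\}^{1/2}\leq C\,\P\{Z>0\}^{1/4}\sum_{K\geq1}Ke^{-cK}.$$
Hence $\P\{Z>0\}\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}, lower bound]
By Proposition \ref{prop:barrier}(i), we can fix $w$ such that, with probability at least $c$, the $M$ atoms of Proposition \ref{prop:lower} exist and have labels in $[-w,1]$. By Corollary \ref{cor:rays}(ii), the same holds in $\G_b$, with a smaller $c$, for a large fixed $b$. Rescaling $[-w,b]$ to $[0,1]$ gives $\P\{H^\circ((b+w)e^L)\geq M\}\geq c$. For every large $K$, Proposition \ref{prop:amp} now yields
$$\P\{H(K'(b+w)e^L)\geq\lfloor m(L)\rfloor\}\geq1-C/K.$$
The constant $K'$ does not depend on $L$, and $m$ is Lipschitz on $[1,\infty)$. So $H(t)-m(\log t)$ is tight from below.
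\end{proof}

\section{General trees}\label{sec:general}

We return to an arbitrary law $\mu\neq\delta_1$ on $\N$.

\subsection{Proof of Theorem \ref{th:general}}

Let $q(t)$ be the largest integer $d$ with $\P\{H^\circ(t)\geq d\}\geq1/2$. It is non-decreasing, and it is $O(\log t)$ by Lemma \ref{lem:crude}. We show that it is almost superadditive in logarithmic time, in the spirit of Hammersley's treatment of branching processes \cite{Ham74}.

\begin{lem}\label{lem:super}
The ratio $q(t)/\log t$ converges to a finite limit $h^\circ$.
\end{lem}

\begin{proof}
We may assume that $q$ is unbounded. Fix $\varepsilon>0$. It suffices to prove that
\begin{equation}\label{eq:super}
q(s^{1+2\varepsilon}t)\geq q(s)+q(t)\qquad\text{for all large $s$ and all $t\geq1$}.
\end{equation}
Indeed, iteration gives $\liminf q(t)/\log t\geq q(s)/((1+2\varepsilon)\log s)$ for all large $s$. In proving \eqref{eq:super} we may assume that $q(t)\geq1$.

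Fix $K$ so that the probability in Proposition \ref{prop:amp} is at least $0.9$. At time $K's$, let $v$ be the first deepest vertex among the three fifths of the vertices with the smallest labels. This choice depends only on the pattern. With probability at least $0.9-o(1)$ as $s\to\infty$, the vertex $v$ has depth at least $q(s)$ and label at most $2/3$. Since $q(s)\to\infty$, with probability tending to one no vertex of that depth is born before a given fixed time. So, by Proposition \ref{prop:barrier}(i) with $J=[2/3,3/4]$, we may also assume that all descendants of $v$ have labels below $3/4$.

Put $\sigma=s^{1+\varepsilon}$, $n=s^{\varepsilon p/8}$ and $\ell=n/(10\sigma)$. With probability $1-o(1)$, the following hold.
\begin{itemize}
\item The vertex $v$ has at least $n$ living descendants at time $\sigma$ (Lemma \ref{lem:urn}).
\item Every interval $J=[i\ell,(i+1)\ell]$, $i\in\mathbb Z$, which meets $[0,1]$ contains at most $n/5$ atoms born before $\sigma$, and satisfies $\B(J,\sigma)$.
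\end{itemize}
The span of these descendants then contains two adjacent such intervals, $J_1$ on the left and $J_2$ on the right. All particles of $J_1\cup J_2$ at time $\sigma$ descend from $v$. By $\B(J_1,\sigma)$, so does every vertex born later in $J_2$. Moreover $J_2$ contains an interval $I$ of length $1/(3\sigma)$ with no particle at time $\sigma$. We choose $J_1$, $J_2$ and $I$ as functions of the atoms born before $\sigma$.

The picture $\G^\sigma$ is independent of these atoms. By (M), our forest restricted to $I\times(\sigma,\infty)$ is admissible with respect to $\G^\sigma$. Apply Proposition \ref{prop:amp} there, after scaling. With conditional probability at least $0.9$, this region contains a line of descent of $q(t)$ vertices by time $\sigma+3\sigma K't\leq s^{1+2\varepsilon}t$. Altogether, $H^\circ(s^{1+2\varepsilon}t)\geq q(s)+q(t)$ with probability at least $0.8-o(1)$, uniformly in $t$. This proves \eqref{eq:super}.
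\end{proof}

We now prove the theorem with $h_\mu=\max(h^\circ,1)$. Fix $\varepsilon>0$, let $L$ be a large integer, and apply Proposition \ref{prop:amp} with $K=L^3$, so that $K'=e^{o(L)}$. First,
$$\P\{H^\circ(e^L)<q(e^L/K')\}\leq CL^{-3}.$$
With \eqref{eq:lowrec} and the Borel--Cantelli lemma, this gives $\liminf H(e^L)/L\geq h_\mu$ a.s.

Second, for every $t$ we have $\P\{H^\circ(t)>q(K't)\}<L^{-3}$. Otherwise the proposition would contradict the definition of $q(K't)$. By Lemma \ref{lem:super}, $q(K't)\leq h^\circ\log t+\varepsilon L$ for $1\leq t\leq e^L$. Use these bounds and \eqref{eq:rectail} in Proposition \ref{prop:boundary}, with $T=e^L$ and $K_k=L^3$. Outside an event of probability at most $CL^{-2}$,
$$H(e^L)\leq\max_{0\leq u\leq L}\big(h^\circ(L-u)+u\big)+4\varepsilon L=(h_\mu+4\varepsilon)L.$$
The Borel--Cantelli lemma and the monotonicity of $H$ complete the proof.\qed

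\subsection{Proof of Theorem \ref{th:rigid}}

By (F3), (a) implies (b) and (d). Clearly (b) implies (c). It remains to prove that (b) implies (a), and that each of (c) and (d) implies (b).

By Lemma \ref{lem:sinks} and scaling, $\mathcal N$ has intensity $\gamma\,dt/t$ with $\gamma<\infty$. Every running minimum of the positive labels produces a point of $\mathcal N$, so $\mathcal N$ accumulates at $0$ and at $\infty$. We will use Watanabe's theorem \cite{Bre}: a simple point process whose compensator is continuous and deterministic is a Poisson process. Below, $\nu$ has law $\mu$ and is independent of $\G$.

\medskip
\noindent\textbf{(b) implies (a).} Let $0<a<1$. The probability that no horizontal segment crosses $\{x\}\times(a,1]$ is the same at $x=0$ and at $x=-\varepsilon$. To first order in $\varepsilon$, only one atom $(x,s,\nu)$ of $[-\varepsilon,0]\times(0,1]$ matters. It creates a segment at height $s$ and stops the next $\nu$ segments above. Therefore
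$$(1-a)\P\{N(a,1]=0\}=\int_0^a\P\{N(a,1]\geq1,\ N(s,1]\leq\nu\}\,ds.$$
Put $g(s)=\P\{N(s,1]\leq\nu\}$. Under (b), this identity reads
$$\int_0^ag(s)\,ds=(1-a)a^\gamma+a^{\gamma+1}\int_0^1g(s)\,ds.$$
Differentiating and using $g(1)=1$, we get $g(a)=\gamma a^{\gamma-1}+(1-\gamma)a^\gamma$. With $a=e^{-y}$, this says that
$$\sum_{j\geq0}\P\{\nu\geq j\}\frac{(\gamma y)^j}{j!}=\gamma e^y+1-\gamma\qquad(y>0).$$
Hence $\P\{\nu\geq j\}=\gamma^{1-j}$ for $j\geq1$, and $\mu$ is geometric.

\medskip
\noindent\textbf{(c) implies (b).} Let $\omega=\mathcal N\cap(0,1]$, and let $X$ be the position of the first particle on the right of $0$ at time $1$. For bounded measurable $F$, set
$$\pi_j(F)=\E[F(\omega)X^j]/j!.$$
Let $r_1<r_2<\cdots$ be the points of $\mathcal N$ above $1$. By Mecke's formula, the law of $(r_1,\ldots,r_j)$, weighted by $F(\omega)$, has the density
$$g_j(F;t_1,\ldots,t_j)=\E\Big[F(\omega)\int_{(0,\infty)^j}\ind_{E(x,t)}\,dx\Big].$$
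Here $E(x,t)$ is the event that atoms added at the points $(x_i,t_i)$, with independent lives, produce the first $j$ points of $\mathcal N$ above $1$.

Let $Y$ be the position of the $(j+1)$-th particle on the right of $0$ that is alive throughout $[1,\rho]$ in $\G$. It has an exponential tail by Lemma \ref{lem:block}. By (M), one of these $j+1$ particles survives the addition of the $j$ atoms. So, when $t_j\leq\rho$, the event $E(x,t)$ forces $x\in(0,Y)^j$. For $t_j$ close enough to $1$, the box $[0,Y]\times(1,t_j]$ has no other atom and no sink. Then $E(x,t)$ means that $X>x_1>\cdots>x_j$. By dominated convergence, $g_j(F;t)\to\pi_j(F)$ as $t_j\downarrow1$.

Property (c) gives $g_{k+1}(F)g_k(1)=g_k(F)g_{k+1}(1)$ almost everywhere. Hence $\pi_{k+1}=\kappa\pi_k$ for a constant $\kappa$. We now show that $\pi_{j+1}=\kappa\pi_j$ implies $\pi_j=\kappa\pi_{j-1}$ when $j\geq1$.

For $x>0$, define $(\omega_x,X_x)$ like $(\omega,X)$, with the origin moved to $x$. This pair has the law of $(\omega,X)$, and is independent of the atoms in $[0,x]\times(0,1]$. The variable $F(\omega)\ind_{\{X>x\}}$ is a function of $\omega_x$ and of these atoms. Let $F_x(\omega_x)$ be its average over the atoms. Since $X_x=X-x$ on $\{X>x\}$, the identity $\pi_{j+1}(F_x)=\kappa\pi_j(F_x)$ reads
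$$\frac{\E[F(\omega)(X-x)_+^{j+1}]}{(j+1)!}=\kappa\,\frac{\E[F(\omega)(X-x)_+^j]}{j!}.$$
Its derivative at $x=0$ is $\pi_j(F)=\kappa\pi_{j-1}(F)$.

By induction $\pi_1=\kappa\pi_0$, that is, $\E[X\mid\omega]=\kappa$. In the filtration of $\Xi$, the stochastic intensity of $\mathcal N$ at time $t$ is the position of the first particle on the right of $0$. By scaling, the intensity of $\mathcal N$ in its own filtration is therefore $\kappa/t$. Watanabe's theorem gives (b).

\medskip
\noindent\textbf{(d) implies (b).} Define
\begin{align*}
\Phi(s)&=\int_0^s\P\{\nu>N(r,s]\mid\mathcal N\}\,dr,\\
\Psi(s)&=\int_0^s\P\{\nu=N(r,s]+1\mid\mathcal N\}\,dr.
\end{align*}
Given $\mathcal N$, the probability that $[-\varepsilon,0]$ contains a particle at time $s$ is $\varepsilon\Phi(s)+O(\varepsilon^2)$. For a particle with exactly one life it is $\varepsilon\Psi(s)+O(\varepsilon^2)$. By (d) and scaling, there are constants $\phi,\psi$ such that
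\begin{equation}\label{eq:phi}
\E[\Phi(s)\mid\mathcal N\cap(s,\infty)]=\phi s,\qquad\E[\Psi(s)\mid\mathcal N\cap(s,\infty)]=\psi s.
\end{equation}
We have $\phi<1$, because $N(r,s]\to\infty$ as $r\to0$.

The function $\Phi$ has slope one between the points of $\mathcal N$, and drops by $\Psi(r-)$ at each $r\in\mathcal N$. So, for $0<a<b$,
$$\sum_{r\in\mathcal N\cap(a,b]}\Psi(r-)=b-a-\Phi(b)+\Phi(a).$$
The left side is the limit of $\sum_i\Psi(t_i)N(t_i,t_{i+1}]$ along subdivisions of $(a,b]$ whose mesh tends to zero. These sums are bounded by $bN(a,b]$, which is integrable. Condition on $\mathcal N\cap(b,\infty)$ and use \eqref{eq:phi} at each $t_i$. In the limit,
$$\psi\,\E\Big[\sum_{r\in\mathcal N\cap(a,b]}r\ \Big|\ \mathcal N\cap(b,\infty)\Big]=(1-\phi)(b-a).$$
In particular $\psi>0$. Thus $\mathcal N$, read downwards, has the deterministic compensator $(1-\phi)\,dr/(\psi r)$. Watanabe's theorem gives (b).\qed

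\section{Comments and questions}

\begin{enumerate}
\item We have not computed $c_\mu$ or $h_\mu$ outside the geometric case. Theorem \ref{th:rigid} shows that a computation for binary heaps cannot rest on a Poisson or finite order Markov law for the roots. It does not exclude solvability of another kind, such as a matrix product formula.

\item We expect that $\mathbf H(n)-h_\mu\log n+b_\mu\log\log n$ is tight for every $\mu$, for a suitable $b_\mu>0$. The barriers of Section \ref{sec:tools} are available in general. What is missing is a substitute for Corollary \ref{cor:indep} and Proposition \ref{prop:line}.

\item In the geometric case, what are the subsequential limit laws in Theorem \ref{th:geom}? By analogy with lattice branching random walks, they should be discretized Gumbel laws with a random shift.

\item The assumption $\mu(0)=0$ is used in Lemma \ref{lem:sinks}, in Lemma \ref{lem:urn} and for the line of running maxima. If leaves are allowed and the mean exceeds one, a deep vertex may have only finitely many descendants. Does Theorem \ref{th:general} still hold?
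\end{enumerate}

\end{document}
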